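# The Levine–Weinberger inequality for Schrödinger operators, one chord at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rohleder proved that the Neumann and Dirichlet eigenvalues of $-\Delta+V$ on a bounded convex domain satisfy $\mu_{k+r}\le\lambda_k$ when $V$ is constant in $r$ independent directions. We give a short, self-contained proof. Its main step is to solve an ordinary differential equation with constant coefficients on parallel chords of the domain. It uses no elliptic regularity, no unique continuation and no approximation of the domain, and it allows bounded measurable potentials.

## 1. The theorem and its known proofs

Let $\Omega\subset\mathbb R^d$ be a bounded convex domain and let $V\in L^\infty(\Omega)$. All functions are real-valued. Denote by $\mu_1\le\mu_2\le\cdots$ and $\lambda_1\le\lambda_2\le\cdots$ the Neumann and Dirichlet eigenvalues of $-\Delta+V$, counted with multiplicity. Write $\partial_b=b\cdot\nabla$.

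**Theorem 1.** *Let $d\ge2$, and let $F\subset\mathbb R^d$ be an $r$-dimensional subspace such that $\partial_bV=0$ in the sense of distributions for every $b\in F$. Then*
$$\mu_{k+r}\le\lambda_k\qquad\text{for all }k\ge1.$$

For $V\in W^{1,\infty}(\Omega)$ this is the main theorem of Rohleder [R1, Theorem 4.2]. For $V=0$ it is the inequality $\mu_{k+d}\le\lambda_k$ of Levine and Weinberger [LW], whose planar case goes back to Payne [P].

### Previous proofs

Levine and Weinberger use as trial functions the first $k$ Dirichlet eigenfunctions and the derivatives of the $k$-th one. The work lies in showing that these derivatives belong to $H^1$, have small enough energy, and are independent of the eigenfunctions. The proof in [R1] relies on four outside results:

1. the $H^2$-regularity theorem for convex domains, due to Kadlec (see [G]);
2. an integral identity for second derivatives on polyhedra, due to Grisvard [G] and Lotoreichik–Rohleder [LR];
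3. unique continuation;
4. convergence of the Dirichlet and Neumann eigenvalues when a convex domain is approximated by polyhedra.

Schmatzler [S, Theorem 4.3] gave a later proof, which also allows a density. It avoids item 4 by assuming that the boundary is piecewise smooth. It uses items 1 and 3, and replaces item 2 by an extension of the curvature identity of [LW] to $H^2$ functions.

For the Laplacian, other methods have recently given stronger inequalities in the plane [R2] and in large dimensions [F]. They do not treat potentials. The proofs in [R1] and [S] are the simplest I know for Schrödinger operators.

### What is new

We keep the trial functions of [LW] and dispense with all four outside results. Items 1, 2 and 4 are replaced by a single computation on chords, carried out directly on the given domain (Lemma 2). Item 3 is replaced by a one-line identity (Lemma 3).

Besides the min–max principle and the compact embedding $H^1(\Omega)\subset L^2(\Omega)$, which underlie the definition of the eigenvalues, we use two elementary facts.

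* A Lipschitz function on $\overline\Omega$ that vanishes on $\partial\Omega$ belongs to $H^1_0(\Omega)$.
* A concave function $\beta$ on an open convex set $\omega$ is locally Lipschitz and differentiable almost everywhere. For every Lipschitz $\varphi\ge0$ with compact support in $\omega$,
$$\int_\omega\nabla\beta\cdot\nabla\varphi\ge0. \tag{1}$$
To see (1), integrate $\partial_j\beta\,\partial_j\varphi$ by parts on each line parallel to the $j$-th axis, along which $\partial_j\beta$ is non-increasing.

The device of testing an equation with a resolvent regularisation is familiar from monotone operator theory [BCP]. Here we use the resolvent of a single directional second derivative. The identity in Lemma 3 is a commutator identity of Rellich type; compare [HT, Lemma 2.1].

## 2. Proof of Theorem 1

Let $u_1,\dots,u_k\in H_0^1(\Omega)$ be orthonormal Dirichlet eigenfunctions for $\lambda_1,\dots,\lambda_k$. Put $u=u_k$, $W=V-\lambda_k$, and
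$$q(g,h)=\int_\Omega(\nabla g\cdot\nabla h+Wgh),\qquad q(g)=q(g,g).$$
The eigenvalue equation says that
$$q(u,\varphi)=0\qquad\text{for all }\varphi\in H_0^1(\Omega). \tag{2}$$
Write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2(\Omega)$ and $H^1(\Omega)$. With $M=1+\|W\|_\infty$ we have
$$|q(g,h)|\le M\|g\|_1\|h\|_1,\qquad q(g)\ge\|g\|_1^2-M\|g\|^2. \tag{3}$$

Fix a unit vector $b\in F$. Choose orthonormal coordinates $(t,y)\in\mathbb R\times\mathbb R^{d-1}$ with $\partial_t=\partial_b$, and denote this derivative by a prime. By convexity,
$$\Omega=\{(t,y):\ y\in\omega,\ \alpha(y)<t<\beta(y)\},$$
where $\omega$ is open and convex, $\alpha$ is convex and $\beta$ is concave. By hypothesis, $W$ depends only on $y$.

**Lemma 2.** *We have $u'\in H^1(\Omega)$ and $q(u')\le0$.*

The idea is to take $\varphi=u''$ in (2). This is not allowed, so we approximate $u$ by a function $v$ for which both $v$ and $v''$ vanish on the boundary.

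*Proof.* **Step 1: the approximation.** For $\varepsilon>0$ choose $f\in C_c^\infty(\Omega)$ with $\|f-u\|_1\le\varepsilon$. On each chord solve
$$v-\varepsilon v''=f,\qquad v=0\ \text{ at }t=\alpha(y)\text{ and }t=\beta(y). \tag{4}$$
Explicitly, with $\kappa=\varepsilon^{-1/2}$,
$$v(t,y)=\frac\kappa2\int_{\mathbb R}e^{-\kappa|s|}f(t-s,y)\,ds+A(y)e^{\kappa t}+B(y)e^{-\kappa t}.$$
The first term is smooth. The two boundary conditions determine $A$ and $B$ as smooth functions of $(y,\alpha(y),\beta(y))$. All three terms vanish for $y$ outside a compact subset of $\omega$, namely the projection of $\operatorname{supp}f$.

Hence $v,v',v''$ are Lipschitz on $\overline\Omega$. They are differentiable along the entire closed chord over any $y$ at which $\alpha$ and $\beta$ are differentiable. By (4), $v=v''=0$ on $\partial\Omega$. In particular $v''\in H_0^1(\Omega)$.

**Step 2: convexity.** Since $W$ does not depend on $t$, and $v$ vanishes at the ends of each chord,
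$$q(v')+q(v,v'')=\int_\Omega\big(\nabla v\cdot\nabla v'+Wvv'\big)'=\int_\omega\Big[\nabla v\cdot\nabla v'\Big]_{t=\alpha(y)}^{t=\beta(y)}\,dy.$$
Put $g(y)=v'(\beta(y),y)$, a Lipschitz function with compact support in $\omega$. Differentiate this definition and the identity $v(\beta(y),y)=0$. Since $v''=0$ at $t=\beta(y)$, we find there, for almost every $y$,
$$\nabla v'=(0,\nabla g),\qquad \nabla v=(g,-g\nabla\beta).$$
So the upper endpoints contribute $-\frac12\int_\omega\nabla\beta\cdot\nabla(g^2)$. In the same way the lower endpoints contribute $-\frac12\int_\omega\nabla(-\alpha)\cdot\nabla(h^2)$, where $h(y)=v'(\alpha(y),y)$. Both contributions are non-positive by (1). Thus
$$q(v')\le-q(v,v''). \tag{5}$$

**Step 3: the limit.** Insert $v=u+(f-u)+\varepsilon v''$ in the first argument on the right of (5). We have $q(u,v'')=0$ by (2), so (3) gives
$$q(v')\le\varepsilon\big(M\|v''\|_1-\|v''\|_1^2+M\|v''\|^2\big)\le\varepsilon\big(M^2+M\|v'\|_1^2\big). \tag{6}$$
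Multiplying (4) by $-v''$ and integrating gives $\|v'\|^2+\varepsilon\|v''\|^2=\int_\Omega f'v'$, so $\|v'\|\le\|f'\|$. Together with (3) and (6), this yields
$$(1-\varepsilon M)\|v'\|_1^2\le M\|f'\|^2+\varepsilon M^2.$$
Thus $v'$ stays bounded in $H^1$ as $\varepsilon\to0$, and so $v=f+\varepsilon v''\to u$ in $L^2$. Along a sequence $\varepsilon\to0$, the functions $v'$ converge weakly in $H^1$ and strongly in $L^2$, and their limit must be $u'$. Hence $u'\in H^1(\Omega)$, and $q(u')\le\liminf q(v')\le0$ by (6). $\square$

**Lemma 3.** *We have $q(u',\varphi)=0$ for all $\varphi\in H^1_0(\Omega)$, and $u'\notin H_0^1(\Omega)$.*

*Proof.* For $\varphi\in C_c^\infty(\Omega)$, integration by parts in $t$ and (2) give $q(u',\varphi)=-q(u,\varphi')=0$. The first claim follows by density.

Suppose that $u'\in H_0^1(\Omega)$. Then $tu'$ and $tu$ both lie in $H_0^1(\Omega)$. By (2) and the first claim,
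$$0=q(u,tu')-q(u',tu)=\int_\Omega\big((u')^2-uu''\big)=2\|u'\|^2.$$
But then $\|u\|^2=-2\int_\Omega tuu'=0$, a contradiction. $\square$

*Proof of Theorem 1.* By scaling, both lemmas apply to $\partial_bu$ for every nonzero $b\in F$. Consider the functions
$$\Phi+\partial_bu,\qquad \Phi\in\operatorname{span}\{u_1,\dots,u_k\},\quad b\in F.$$
They lie in $H^1(\Omega)$ by Lemma 2. They form a space of dimension $k+r$, because $\partial_bu\notin H_0^1(\Omega)$ for $b\ne0$. Finally,
$$q(\Phi+\partial_bu)=q(\Phi)+2q(\partial_bu,\Phi)+q(\partial_bu)\le0.$$
Here the first term is non-positive because $\lambda_j\le\lambda_k$ for $j\le k$, the second vanishes by Lemma 3, and the third is non-positive by Lemma 2. The min–max principle gives $\mu_{k+r}\le\lambda_k$. $\blacksquare$

## 3. The one-dimensional theorem

The main one-dimensional result of [R1] is independent of Theorem 1. It is proved there with the Hellmann–Feynman formula, a study of a quotient of eigenfunctions, and a continuation argument in the coupling constant. A related comparison, by rearrangement, appears in [DPR]. For completeness we show that one trial function suffices, again built from the derivative of an eigenfunction.

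**Theorem 4** ([R1, Theorem 3.3]). *Let $V$ be bounded and even on $(-L,L)$, and non-constant on $(0,L)$. If $V$ is non-increasing on $(0,L)$, then $\mu_2<\lambda_1$. If $V$ is non-decreasing on $(0,L)$, then $\lambda_1<\mu_2$.*

*Proof.* We first pass to the half-interval, as in [R1]. Sturm's oscillation theorem says that, for separated boundary conditions, the $n$-th eigenvalue is simple and its eigenfunction has exactly $n-1$ interior zeros. So the first Dirichlet eigenfunction is even with no interior zero, and the second Neumann eigenfunction is odd and vanishes only at $0$.

Hence $\lambda_1=\lambda^{ND}$ and $\mu_2=\lambda^{DN}$. These denote the lowest eigenvalues on $(0,L)$ with the indicated conditions at $0$ and $L$. Reflecting $(0,L)$ exchanges the two problems, so it suffices to prove $\lambda^{DN}<\lambda^{ND}$ when $V$ is non-increasing.

Let $u$ be the positive eigenfunction for $\lambda^{ND}$ and put $W=V-\lambda^{ND}$. Then $u''=Wu$, $u'(0)=u(L)=0$ and $u'(L)<0$. Let $a\in[0,L)$ be the last zero of $u'$, and set $w=u'\mathbf 1_{(a,L)}$. This is a nonzero element of $H^1(0,L)$ with $w(0)=0$.

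The product $uu'$ vanishes at $a$ and $L$ and is negative between them, and the Stieltjes measure $dV$ is non-positive. Therefore
$$\int_0^L\big((w')^2+Ww^2\big)=\int_a^LW\,(uu')'=-\int_{(a,L)}uu'\,dV\le0. \tag{7}$$
This gives $\lambda^{DN}\le\lambda^{ND}$.

If equality held, then (7) would be an equality and $w$ would be an eigenfunction for $\lambda^{DN}$. Such an eigenfunction has no interior zero, so $a=0$. Equality in (7) would then force $dV=0$ on $(0,L)$, contrary to the hypothesis. $\blacksquare$
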